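\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Strand algebras, sutured Floer homology,\\ and spaces of contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
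Mathews identified the homology of a strand algebra with an algebra of tight contact structures on a thickened surface, and asked what its higher A-infinity operations mean geometrically. We show that they come from families of overtwisted contact structures. For every connected surface with marked boundary we construct an A-infinity functor from chains on the spaces of contact structures to the bordered sutured Floer category. Under this functor the $n$-ary operation is the invariant of an $(n-2)$-parameter family.

We then show that the sutured Floer homology of any sutured handlebody can be read from the topology of its space of contact structures. After one class of degree one is inverted, the homology of this space becomes a free module, with a basis which the functor carries to a basis of sutured Floer homology. In particular, every Floer class is the invariant of a family of contact structures.
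\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $(\Sigma,Q)$ be a quadrangulated surface and $\ZZ$ the corresponding arc diagram. Mathews \cite{M1} proved that
\begin{equation}\label{eqn:iso}
CA(\Sigma,Q)\cong H(\A(\ZZ)).
\end{equation}
The first algebra is spanned by isotopy classes of tight contact structures on $\Sigma\times[0,1]$ between basic dividing sets, multiplied by stacking. The second is the homology of Zarev's strand algebra, and so carries higher operations $X_n$. In \cite{M2} Mathews constructed these operations explicitly, gave conditions for their vanishing and nonvanishing, and asked for their geometric meaning.

The operations are puzzling. If $X_n(\xi_1,\ldots,\xi_n)\neq0$ with $n\geq3$, then the stack $\xi_1\cdots\xi_n$ is overtwisted, and yet the output is tight. Behind the puzzle lies a larger question, which goes back to Honda's contact category: how much of Floer theory is already present in contact topology?

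We show that the missing information is lost in passing to isotopy classes. It is retained by the \emph{spaces} of contact structures, overtwisted ones included. Their homology contains both the higher operations and the sutured Floer homology of every thickened surface.

All coefficients are in $\Z_2$.

\subsection{Main results}

Let $\Sigma$ be a connected marked surface (section \ref{sec:marked}) with arc diagram $\ZZ$. For dividing sets $\Gamma,\Gamma'$, let $\CC(\Gamma,\Gamma')$ be the space of all contact structures on the thickening of $\Sigma$ running from $\Gamma$ to $\Gamma'$. Stacking makes the singular chains on these spaces into a differential graded category $C(\Sigma)$. On the Floer side we have the category $\W(\Sigma)$ of twisted complexes over $\A(\ZZ)$. It contains an object $M(\Gamma)$ for each dividing set, and $\Hom(M(\Gamma),M(\Gamma'))$ is the sutured Floer homology $SFH(\Gamma,\Gamma')$ of the thickened surface, with orientation reversed. We treat $\W(\Sigma)$ as ungraded unless gradings are mentioned.

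Contact structures on a ball can be inserted into any Darboux ball. In section \ref{sec:flex} we single out an overtwisted structure $\zeta$ on the ball, and a class $u$ in the first homology of the space of such structures. The class $u$ is the sum of two loops which are homotopic as loops of plane fields.

\begin{thm}\label{thm:functor}
There is an $A_\infty$ functor $\Phi$ to $\W(\Sigma)$, defined on the full subcategory of $C(\Sigma)$ of tight dividing sets, with $\Phi(\Gamma)=M(\Gamma)$ and the following properties on homology.
\begin{enumerate}
\item It takes bypass triangles to exact triangles.
\item It takes overtwisted contact structures to $0$, and takes $u$ to the identity.
\item On tight structures between basic dividing sets it is the isomorphism (\ref{eqn:iso}).
\end{enumerate}
\end{thm}

Thus each cycle of contact structures has an invariant in sutured Floer homology. The next result answers Mathews' question. Let $\CC_Q$ be the space of contact structures which are homotopic, as plane fields, to a stack of tight structures between basic dividing sets with some copies of $\zeta$ inserted.

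\begin{thm}\label{thm:operations}
Let $X$ be any of the $A_\infty$ structures on $H(\A(\ZZ))$ constructed in \cite{M2}. The algebra of chains on $\CC_Q$ has a minimal model $(H_*(\CC_Q),m)$, in which $m_n$ has degree $n-2$ and respects homotopy classes of plane fields, such that
\[
X_n(\Phi x_1,\ldots,\Phi x_n)=\Phi\big(m_n(x_1,\ldots,x_n)\big)
\]
for all $n$ and all $x_i$. In particular, suppose the $\xi_i$ are tight, $n\geq3$, and $X_n(\xi_1,\ldots,\xi_n)$ is the tight structure $\tau$. Then $\xi_1\cdots\xi_n$ is isotopic to $\tau\zeta^{n-2}$, and $\tau$ is the invariant of the $(n-2)$-cycle $m_n(\xi_1,\ldots,\xi_n)$ of contact structures in this isotopy class.
\end{thm}

Our final result recovers all of sutured Floer homology. Call a tight dividing set \emph{standard} if its negative region contains disjoint arcs which cut $\Sigma$ into a disc, and whose endpoints lie on distinct negative arcs of $\partial\Sigma$.

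\begin{thm}\label{thm:stable}
Let $\Gamma_0$ be standard, and let $\Lambda=H_*(\CC(\Gamma_0,\Gamma_0))[u^{-1}]$. Then $\Phi$ gives a unital ring homomorphism $\Lambda\to\Z_2$, and for every dividing set $\Gamma$
\[
H_*(\CC(\Gamma_0,\Gamma))[u^{-1}]\;\cong\;\Lambda\otimes SFH(\Gamma_0,\Gamma).
\]
More precisely, the left hand side is a free $\Lambda$-module, with a basis which $\Phi$ carries to a basis of $SFH(\Gamma_0,\Gamma)$.
\end{thm}

Every handlebody with nonempty sutures has this form. Write it as the thickening of a bouquet of circles in its boundary, isotope the bouquet so that it meets the sutures and each circle crosses them, and let $\Sigma$ be a thin neighbourhood of the bouquet. Since multiples of $u$ vanish in the homology of the space of plane fields, we obtain the following.

\begin{cor}
For every sutured handlebody $(Y,\gamma)$, the kernel of
\[
H_*(\text{contact structures on }(Y,\gamma))\longrightarrow H_*(\text{plane fields on }(Y,\gamma))
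\]
surjects onto $SFH(-Y,-\gamma)$.
\end{cor}

We do not compute $\Lambda$, we do not prove that $\Phi$ is unique, and we do not treat 3-manifolds other than handlebodies.

\subsection{Construction of the functor}

Floer invariants of contact structures are usually defined through open books, and following open books through families of arbitrary dimension is difficult. We use instead the fact that every contact structure is tight near every arc. We cut the thickened surface into thin tight \emph{bricks}, along convex surfaces with Legendrian edges. Each brick has a Floer complex with one-dimensional homology, so its invariant is unique up to contractible choice, and these invariants are pasted together. The ways of cutting form a highly connected space, so the construction works in families. No choices are ever made for overtwisted pieces.

Theorem \ref{thm:stable} needs a construction in the other direction. Once $u$ is inverted, bypass triangles become exact in $C(\Sigma)$ itself. The Floer category of a disc has no deformations, so it lifts to contact topology. We then cut $\Sigma$ into a disc.

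\subsection{Relationship to other work}

Honda and Tian \cite{HT} embedded the contact category of a disc in the derived category of a strand algebra, and raised the problem of general surfaces. Cooper \cite{Co} mapped a formally defined contact category to the bordered sutured category. Min and Varvarezos \cite{MV} identified $m_2$ on bordered modules with bypass attachment, and asked about the higher operations. These works, like the sutured contact invariant \cite{HKM}, concern isotopy classes.

Mu\~noz-Ech\'aniz \cite{ME} defined a monopole Floer invariant of families on closed manifolds. Vogel \cite{V}, proving results attributed to Chekanov, showed that the overtwisted 3-sphere of Hopf invariant $-1$ has rigidity at the level of loops; the class $u$ lies in that homotopy class, and its nonvanishing is a form of this phenomenon. Fern\'andez \cite{F} proved complementary flexibility results.

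Several ideas are borrowed. Resolving a space by highly connected choices of walls is standard for cobordism categories, and our complex of bricks resembles the blob complex \cite{MW}. Cups and caps on dividing sets appear in \cite{M0}, and their adjunctions in \cite{T}. Lemma \ref{lem:HH} is also proved, differently, in \cite{SSW}.

\subsection{Structure of this paper}

Sections \ref{sec:contact} and \ref{sec:floer} set up the contact and Floer sides. Section \ref{sec:walls} cuts contact structures into bricks. Theorems \ref{thm:functor}, \ref{thm:operations} and \ref{thm:stable} are proved in sections \ref{sec:construction}, \ref{sec:meaning} and \ref{sec:stable} respectively.

\section{Spaces of contact structures}\label{sec:contact}

\subsection{Dividing sets and gluings}\label{sec:marked}

We use convex surface theory \cite{G,H1,H2} freely, including genericity of convexity relative to a Legendrian boundary in standard form, Giroux flexibility, and the decomposition of a contact structure on a thickened surface into bypasses and isotopies.

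A \emph{marked surface} is a compact oriented surface without closed components, with marked points cutting each boundary circle into alternately positive and negative arcs. Dividing sets end at the marked points. A dividing set is \emph{tight} if it has no contractible closed component. Given a quadrangulation, a tight dividing set is \emph{basic} if it meets each edge once.

A \emph{bypass triple} consists of three dividing sets which agree outside a disc, inside which they are the three systems of three parallel chords on six points. They are joined cyclically by bypasses $\theta_1,\theta_2,\theta_3$. If one of the three is not tight, then the other two are isotopic or both not tight.

Rounding the corners of $\Sigma\times[0,1]$, with $\Gamma$ below and $\Gamma'$ above, gives a sutured manifold, whose sutures join each endpoint of $\Gamma$ to the next endpoint of $\Gamma'$. If $\Sigma$ is a disc and the sutures are connected, $(\Gamma,\Gamma')$ is \emph{stackable}. On a disc there is a tight structure precisely in this case, and it is unique up to isotopy \cite{E2}. We call $(\Gamma,\Gamma')$ \emph{compressible} if there is a simple closed curve on the rounded boundary which misses the sutures, bounds a disc in $\Sigma\times[0,1]$, and has sutures in each component of its complement. This holds if $\Gamma$ or $\Gamma'$ is not tight, and for non-stackable pairs on a disc.

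A \emph{gluing} from $S$ to $\Sigma$ is an embedding of a marked surface $S$ in the interior of $\Sigma$, together with a dividing set on the complement. A dividing set is a gluing from the empty surface. A \emph{negative handle} is a 1-handle attached along negative boundary arcs and containing no dividing curves. An \emph{extension} is a composite of gluings which attach a negative handle, or adjoin a disjoint disc with a tight dividing set.

\subsection{The category of chains}

Fix a $t$-invariant contact germ along $\partial\Sigma\times\R$, adapted to the marked points. An object is a $t$-invariant contact structure on $\Sigma\times\R$ extending this germ, and we denote it by its dividing set. A point of $\CC(\Gamma,\Gamma')$ is a length $\ell\geq2$ together with a contact structure on $\Sigma\times\R$ which extends the germ, equals $\Gamma$ for $t\leq1$, and equals $\Gamma'$ for $t\geq\ell-1$. Singular simplices are required to agree with the germ on a common neighbourhood of the boundary.

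Stacking, written from left to right, is strictly associative. With the shuffle product we obtain $C(\Sigma)$. It has units in homology, and all functors preserve these. By Giroux flexibility, objects with isotopic dividing sets are isomorphic. A gluing, realised by an invariant contact structure, induces a functor, and these functors are compatible with composition up to isomorphism.

Let $\DD$ be the space of contact structures on the standard ball which are standard near the boundary. Insertion into disjoint balls makes $H_*(\DD)$ a commutative ring. If $\Sigma$ is connected, inserting $z\in H_*(\DD)$ into a Darboux ball gives a class in $H_*(\CC(\Gamma,\Gamma))$, which we also call $z$. These classes are central, since the ball can slide from bottom to top near $\partial\Sigma\times\R$.

\begin{lem}\label{lem:ball}
If $(T,T')$ is a stackable pair on a disc, insertion into the tight structure gives an isomorphism $H_*(\DD)\to H_*(\CC(T,T'))$.
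\end{lem}

\begin{proof}
After normalising $\ell$, a compact family agrees with the tight structure outside a ball in the interior. A ball with a tight neighbourhood can be squeezed into any smaller ball by a contact isotopy (a result of Colin; see \cite[sec.~2.1]{V}). Apply this to cycles and to homologies between them.
\end{proof}

\subsection{Flexibility, and the loop of a triple}\label{sec:flex}

Two overtwisted structures which are homotopic as plane fields, relative to the boundary, are isotopic \cite{E1}. Let $o\in H_0(\DD)$ be the overtwisted structure homotopic to the standard one. Then $o^2=o$.

\begin{lem}\label{lem:null}
If $\Sigma$ is connected and $(\Gamma,\Gamma')$ is compressible, then $o$ acts as the identity on $H_*(\CC(\Gamma,\Gamma'))$.
\end{lem}

\begin{proof}
We use the leafwise form of the $h$-principle \cite[sec.~1]{BEM}. Suppose two families of contact structures over a closed manifold share finitely many disjoint continuous families of overtwisted discs, whose domains cover the parameter space. If they are homotopic as plane fields, relative to these discs and the boundary, then they are homotopic.

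Represent a homology class by a family $\sigma$ over a closed $q$-manifold. In a collar of the boundary, Legendrian realise $q+1$ parallel copies of the compressing curve. They bound disjoint discs, along which they have twisting zero. So there are $q+1$ disjoint open sets on each of which every member of $\sigma$ is overtwisted. By Gray stability, overtwisted discs persist under small changes of parameter. Take a fine cover of the parameter space by $q+1$ collections of disjoint sets, and over the $j$th collection choose discs in the $j$th open set. Inserting $o$ away from these open sets, we conclude that $\sigma$ is homotopic to $o\sigma$.
\end{proof}

Let $\xi_1,\xi_2,\xi_3$ be composable, with $\xi_1\xi_2$ and $\xi_2\xi_3$ overtwisted. Let $\xi_2'$ be $\xi_2$ with $o$ inserted. Choose a path $p$ from $\xi_1\xi_2$ to $\xi_1\xi_2'$, and a path $q$ from $\xi_2\xi_3$ to $\xi_2'\xi_3$. The \emph{loop of the triple} is
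\[
p\,\xi_3+\xi_1\,q .
\]
It represents the Massey product $\langle\xi_1,\xi_2+\xi_2',\xi_3\rangle$.

Apply this to the bypass triangle $\theta_1,\theta_2,\theta_3$ on the hexagon, the disc with six marked points. By lemma \ref{lem:ball} we obtain a class $u_0\in H_1(\DD)$, lying in the component $\zeta=\theta_1\theta_2\theta_3$. By symmetry, the cyclic permutations of the triple give the same class. We define
\[
u=(1+o)u_0 .
\]
Then $ou=0$, and $u$ vanishes in the homology of the space of plane fields. Huang \cite{Hu} showed that $\zeta$ has Hopf invariant $-1$.

\section{Bordered sutured categories}\label{sec:floer}

\subsection{What we need from Floer theory}

A gluing from $S$ to $\Sigma$ makes $\Sigma\times[0,1]$ a bordered sutured cobordism. Its invariant is a bimodule, which we regard as a functor $\W(S)\to\W(\Sigma)$ and denote by the same letter. For a dividing set it is the type $D$ structure $M(\Gamma)$. Between objects or functors, $\Hom$ means the homology of the derived morphism complex.

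\begin{itemize}
\item[(F1)] Isotopic gluings give isomorphic functors. Identities, composition and disjoint unions are respected \cite[thms.~1, 2]{Z1}, \cite{Z2}.
\item[(F2)] $\Hom(M(\Gamma),M(\Gamma'))\cong SFH(\Gamma,\Gamma')$, by the duality of \cite{Z2}. This is $\Z_2$ for a stackable pair on a disc. It is $0$ for a compressible pair, which is irreducible and not taut \cite{J}. In particular, a gluing containing a contractible dividing curve gives the zero functor.
\item[(F3)] Basic dividing sets give the indecomposable projectives. If $\rho$ is a diagram whose one moving strand covers one step, the corresponding contact structure is a bypass \cite{M2}, and the third member of its triple gives $\Cone(\rho)$.
\item[(F4)] The three dividing sets of the triple on the hexagon, with the nonzero morphisms between them, form an exact triangle \cite{EVZ}. By (F1), so does any bypass triple of gluings.
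\item[(F5)] Extensions are fully faithful.
\item[(F6)] The algebra splits by \emph{weight}, the number of strands. Each summand is graded by a central extension $\GG(\Sigma)$ of $H_1(\Sigma)$, with a central element $\lambda$ of infinite order, and the differential has degree $\lambda^{-1}$. In each weight the bimodule of a gluing is graded by $\GG(\Sigma)$, on which $\GG(S)$ acts by a homomorphism covering $H_1(S)\to H_1(\Sigma)$. The isomorphisms in (F1) are homogeneous.
\end{itemize}

We comment on the statements which are not quoted directly. In (F3) the Heegaard diagrams have one generator, or two generators joined by a unique domain, a bigon with boundary $\rho$. For (F5), a negative handle adds one matched pair to the arc diagram. Its bimodule is the identity bimodule restricted to the idempotents in which the new pair is off, and these idempotents cut out the old algebra. Adjoining a disc is fully faithful by (F2). For (F6), the boundaries of periodic domains form the graph of $H_1(S)\to H_1(\Sigma)$, so $\GG(\Sigma)$ acts freely and transitively on Zarev's grading set. Orientations are chosen so that triangles run in the direction of the bypasses, as in (\ref{eqn:iso}).

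A \emph{bypass map} is a morphism between the functors of two consecutive members of a triple whose cone is isomorphic to the functor of the third. We also count isomorphisms between isotopic gluings as bypass maps. Composing with a gluing preserves bypass maps.

\begin{lem}\label{lem:discs}
Let $F$ be obtained from disjoint discs by attaching negative handles. Let $\Gamma_0,\ldots,\Gamma_r$ be dividing sets, each obtained from the last by a bypass or isotopy in one of the discs. Suppose the resulting contact structure over each disc is tight. Then $\Hom(M(\Gamma_0),M(\Gamma_r))\cong\Z_2$, and any composite of corresponding bypass maps is its generator.
\end{lem}

\begin{proof}
By (F2) and (F5), $\Hom(M(\Gamma_0),M(\Gamma))$ has dimension at most $1$ when $\Gamma$ avoids the handles, and dimension $1$ when $\Gamma=\Gamma_j$. In the exact sequence of the $j$th bypass two terms have dimension $1$, so the third has even dimension and vanishes. Hence each bypass map induces an isomorphism on $\Hom(M(\Gamma_0),-)$. Apply these isomorphisms to the identity.
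\end{proof}

\subsection{Cups and caps}

Number the marked points along a boundary circle consecutively. The \emph{cap} $V_i$ is the gluing which joins points $i$ and $i+1$. The \emph{cup} $U_i$ creates new points $i,i+1$ joined by an arc. Then $V_iU_i=0$ and $V_{i\pm1}U_i\cong1$. For one of the two directions of numbering, which we now fix, (F4) gives exact triangles
\begin{equation}\label{eqn:triangle}
U_iV_{i+1}\xrightarrow{\ \varepsilon\ }1\xrightarrow{\ \eta\ }U_{i+1}V_i .
\end{equation}
The maps $V_{i+1}\varepsilon$ and $\varepsilon U_i$ have zero cones. So, taking any isomorphism $1\cong V_{i+1}U_i$ as a unit, both triangle composites are invertible, and $\varepsilon$ is the counit of an adjunction. The same argument applies to $\eta$. Thus
\[
U_i\dashv V_{i+1},\qquad V_i\dashv U_{i+1}.
\]
For any two functors $A,A'$ into our surface, (\ref{eqn:triangle}) now gives a long exact sequence
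\begin{equation}\label{eqn:error}
\Hom(V_{i-1}A,V_{i+1}A')\longrightarrow\Hom(A,A')\xrightarrow{\ V_i\ }\Hom(V_iA,V_iA').
\end{equation}

Let $D_m$ be the disc with $2m$ marked points. Its weights are $0,\ldots,m-1$, and its categories in weights $0$ and $m-1$ are those of $\Z_2$. A cap $V_j$ lowers weight by $0$ or $1$, according to the parity of $j$. Write $1_e$ for the identity functor in weight $e$.

Consider functors $G(1\otimes Y)$, where $G$ is a gluing from $D_m\sqcup F$ and $Y$ is any functor to $\W(F)$. Call such a functor \emph{$p$-straight} if $G$ joins the points $1,\ldots,p$ of $D_m$ to the points $1,\ldots,p$ of its target by adjacent parallel strands.

\begin{lem}[Running out of weight]\label{lem:descent}
Let $1\leq e\leq m-2$ and $j>2\max(e,m-1-e)$. If $A$ is $(j+1)$-straight and $B$ is $j$-straight, then $\Hom(V_jA,B)=0$ in weight $e$.
\end{lem}

\begin{proof}
Let $A^-,B^-$ be the functors on $D_{m-1}$ obtained by deleting two of the parallel strands. Then $V_jA\cong A^-V_j$ and $BU_{j-1}\cong U_{j-1}B^-$. By adjunction, first on the source and then on the target,
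\[
\Hom(V_jA,B)\cong\Hom(A^-V_j,B)\cong\Hom(A^-,BU_{j-1})\cong\Hom(V_{j-2}A^-,B^-).
\]
We may repeat this. As $j$ keeps its parity, either every step lowers the weight $e$ by $1$, or every step lowers $m-1-e$ by $1$. The bound on $j$ lets us continue until this quantity is $0$. The cap on the source then lands in a weight which does not exist, so the first functor is zero.
\end{proof}

\begin{lem}\label{lem:HH}
On a disc, $\End(1_e)\cong\Z_2$ in every weight.
\end{lem}

\begin{proof}
This is clear for $e=0,m-1$. Otherwise use (\ref{eqn:error}) with $A=A'=1_e$ and $i=2m-2$. The first term vanishes by lemma \ref{lem:descent}. By adjunction the last is the endomorphism space of an identity functor on $D_{m-1}$. Now use induction on $m$.
\end{proof}

\subsection{Reservoirs}

To paste the invariants of bricks we need composition at the chain level. Tensor products of bimodules provide it. The next proposition lets us turn dividing sets into bimodules without changing their morphisms.

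\begin{prop}\label{prop:reservoir}
Let $F$ be a marked surface. Take an interval in $\partial F$ with negative ends, containing $n\geq2$ of the marked points of its boundary circle, but not all of them. Let $G$ be the gluing of $D_m$ to $F$ along this interval. If $n/2\leq e\leq m-1-n/2$, then for any functors $Y,Y'$ to $\W(F)$ the map
\[
\Hom(Y,Y')\longrightarrow\Hom\big(G(1_e\otimes Y),G(1_e\otimes Y')\big)
\]
is an isomorphism.
\end{prop}

\begin{proof}
Write $G=V_{2m-n+1}\cdots V_{2m-1}V_{2m}\,\iota$, where $\iota$ joins $D_m$ to $F$ by a negative handle at one end of the interval, and the points of $D_m$ are numbered first. The statement holds for $\iota$, by (F5) and lemma \ref{lem:HH}. Just before $V_i$ is applied we have two $i$-straight functors $A,A'$, and $V_{i+1}A'$ is also $i$-straight. Since $i-1\geq2m-n>2\max(e,m-1-e)$, the first term of (\ref{eqn:error}) vanishes by lemma \ref{lem:descent}.
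\end{proof}

\section{Bricks and walls}\label{sec:walls}

\subsection{Model surfaces}

Divide an interval $I$, with coordinate $x$, into $r$ \emph{blocks} of equal length and $r+1$ \emph{gaps} of length $4\pi$, alternating and starting with a gap. Here $r$ is odd. Take two \emph{leaves} $I\times[-1,0]$ and $I\times[0,1]$, with second coordinate $y$. Along $y=0$, glue the blocks of one leaf to the blocks of the other by translations, in reverse order. The result is a surface of genus $(r-1)/2$ with connected boundary. Let $K$ be the union of the boundary and the four strips lying over the first and last gaps.

A contact structure is \emph{rotative} where it has the form
\[
\ker(\sin\theta\,dy-\cos\theta\,dt),\qquad\theta=\theta(x),\quad\theta'>0 .
\]
We orient the surface to make these positive. They are invariant under all translations in $y$ and $t$, so $\nu=\partial_t-\partial_y$ is a contact vector field. Near $K\times\R$ we prescribe a rotative structure such that on each gap, modulo $2\pi$, $\theta$ is the signed distance from the midpoint. The boundary is then Legendrian, and its corners lie on Legendrian divides, where they may be smoothed. We call the result a \emph{model surface}.

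The \emph{gate} of a gap is the part at signed distance between $0$ and $\pi/2$ from its midpoint. It contains a Legendrian divide of each horizontal surface, and of each vertical surface $y=\text{const}$. With respect to $\nu$ it lies in the negative region of both.

Every marked surface has an extension which is a model surface, in which it is disjoint from $K$. Indeed, attach negative handles to make the boundary connected, and then adjoin discs to supply the strips and the further marked points.

Until section \ref{sec:properties}, $\Sigma$ is a model surface. We use only tight objects which are rotative on $|y|\leq\frac12$. Every tight object is isomorphic to one of these.

\subsection{Thin boxes are tight}

\begin{lem}\label{lem:arc}
Every embedded arc in a contact 3-manifold has a tight neighbourhood.
\end{lem}

\begin{proof}
Choose a nonvanishing Legendrian vector field along the arc which is nowhere tangent to it. This is a constraint only near the points where the arc is Legendrian, and nonvanishing sections extend over intervals. In a flow box with coordinates $(a,b,c)$, where the vector field is $\partial_c$ and the arc lies in the disc $c=0$, the structure is $\ker(\cos\psi\,da+\sin\psi\,db)$ with $\partial_c\psi\neq0$. So $(a,b,\psi)$ embeds the box in the standard $\R^3$.
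\end{proof}

Call a morphism \emph{$N$-fine} if it has the following properties.
\begin{enumerate}
\item It is the prescribed structure within distance $1/N$ of $K$.
\item In each leaf it is tight on $I\times P$, for every square $P$ of side $1/N$ in the $(y,t)$-plane.
\item For each block and each $t$-interval of length $1/N$, it is tight on the part of $|y|\leq1/N$ lying over the block and its adjacent gaps in the two leaves.
\end{enumerate}
The $N$-fine morphisms form a subcategory $\CC^N$, with chains $C^N$. Every singular simplex lies in $\CC^N$ for all large $N$, by lemma \ref{lem:arc}, Gray stability and compactness. For (iii), note that the two leaves carry the same structure along the adjacent gaps, so they can be glued there to give a neighbourhood of an arc.

\subsection{Rows, posts and walls}

Fix $N$. Choose disjoint closed intervals in $(-1,1)\setminus\{0\}$, called \emph{columns}, grouped into \emph{clusters} of $N$ consecutive columns on one side of $0$. Any two consecutive clusters are to lie in an interval of length less than $1/N$, and the outermost clusters within $1/N$ of $\pm1$. The columns of the two clusters next to $0$ are \emph{inner}. The \emph{inner zone} is the $y$-interval spanned by their midpoints.

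Let $K'$ be the union of $K$ and the gates over the inner zone. Below, a \emph{panel} is a surface with Legendrian boundary, equipped with the dividing set of a transverse contact vector field. This field must equal $\nu$ near the boundary, near the gates over the inner zone, and from the ends of $I$ up to and including the first and last gates.

\begin{defn}[Row]
A \emph{row} for an $N$-fine $\xi$ consists of a closed interval $J$ with midpoint $t_0$, and a diffeomorphism $\varphi$ of $\Sigma\times J$, such that:
\begin{enumerate}
\item $\varphi$ is isotopic to the identity through diffeomorphisms which fix a neighbourhood of $(\Sigma\times\partial J)\cup(K'\times J)$ and preserve the preimage of each column;
\item $\varphi^*\xi$ is rotative near each arc $I\times\{y_0\}\times\{t_0\}$, where $y_0$ is the midpoint of a column;
\item the images of these arcs, called \emph{rails}, cut $\varphi(\Sigma\times\{t_0\})$ into panels.
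\end{enumerate}
\end{defn}

We use $\varphi$ as coordinates near the rails. The panel containing $y=0$ is \emph{central}. The others are rectangles, and we call their dividing sets \emph{tangles}.

A \emph{vertical panel} between two rows is a rectangular panel lying over a column and between the rows, which joins their rails. It must agree with $y=y_0$ near the rails and over $K'$. It comes with a \emph{word}: a factorisation of its tangle as a product of tangles, which may be empty for the identity tangle.

For each object $\Gamma$ fix a row $\rho_\Gamma$, with $t_0=0$ and $J$ shorter than $1/2N$, such that $\varphi$ is the identity over the inner zone. Rows exist by the proof of lemma \ref{lem:plenty} below. The dividing set of $\rho_\Gamma$ is isotopic to $\Gamma$. Indeed it can differ from $\Gamma$ only inside two discs, and parallel convex discs in a tight invariant structure have the same dividing set \cite[prop.~1.33]{M0}.

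\begin{defn}[Wall]
A \emph{wall} for $\xi\in\CC^N(\Gamma,\Gamma')$ consists of the following.
\begin{enumerate}
\item A \emph{row system}: finitely many rows with disjoint intervals $J$, any two consecutive ones lying in an interval of length less than $1/N$. The lowest is $\rho_\Gamma$, and the highest is $\rho_{\Gamma'}$ translated to height $\ell$.
\item A subset of the rows, called \emph{joints}, including the lowest and highest.
\item Between each two consecutive joints, a set of \emph{posts}, at least one in each cluster and at most one in each column. A post is a chain of vertical panels in one column, running through all rows from one joint to the next.
\end{enumerate}
A morphism of walls deletes posts, deletes rows which are not joints, and promotes rows to joints. When a row is deleted, the vertical panels meeting along it are merged and their words are concatenated.
\end{defn}

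Walls can be stacked. A \emph{wall over a simplex} is a continuous family of walls, with constant dividing sets and words, and locally uniform neighbourhoods in the definitions above. These form a category $\mathrm{Wall}(\sigma)$, and can be pulled back along affine maps of simplices.

\subsection{There are many walls}

\begin{lem}\label{lem:plenty}
At each point of a simplex in $\CC^N$, the category of germs of walls is $(N-2)$-connected.
\end{lem}

\begin{proof}
We first show that rows exist in any interval $J$. At the given parameter value, approximate each arc $I\times\{y_0\}\times\{t_0\}$ by a Legendrian arc in its column, relative to the parts over $K'$. Stabilise each piece until it twists in the direction of a rotative structure. The Legendrian neighbourhood theorem and isotopy extension give a $\varphi$ satisfying the first two conditions. The rails, and the divides in the gates over the inner zone, cut the surface into discs with Legendrian boundary in standard form. A small perturbation in the $t$-direction makes them convex. Vertical panels exist between any two rows, in any column, in the same way.

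These choices extend to nearby parameter values. Moser's argument, cut off near the rails, keeps $\varphi^*\xi$ rotative there. Convexity relative to the boundary, and the isotopy class of the dividing set, are stable under small perturbations.

Next we show that the poset of germs of row systems is contractible. Let $S$ be a finite subposet. For $A\in S$, form a row system $A^*$ from the two end rows and new rows placed just below and just above the intervals of $A$, between the end rows. Choose all the new intervals, over all $A\in S$, very short and mutually disjoint. Put $A^\sharp=\bigcup_{A'\supseteq A}(A')^*$. Order the pairs $A\subseteq A'$ in $S$ by inclusion in $A$ and reverse inclusion in $A'$. The projection $(A,A')\mapsto A$ is a homotopy equivalence onto $S$. The inclusions
\[
A\ \subseteq\ A\cup(A')^\sharp\ \supseteq\ (A')^\sharp\ \subseteq\ \bigcup_{A''\in S}(A'')^*
\]
between order-preserving maps show that it is null-homotopic in the poset of row systems.

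Adding joints does not change the homotopy type, since promotion gives a natural morphism from the choice with only two joints. Walls form the Grothendieck construction, over row systems with joints, of the posets of posts. Each such poset is a product of face posets of joins of $N$ nonempty sets, so is $(N-2)$-connected. A homotopy colimit of such spaces over a contractible category is $(N-2)$-connected.
\end{proof}

\begin{lem}\label{lem:subdivide}
For $j\leq N-2$, the complex $p\mapsto\bigoplus_{\sigma}\widetilde H_j(\mathrm{Wall}(\sigma))$, where $\sigma$ runs over the $p$-simplices of $\CC^N(\Gamma,\Gamma')$, is acyclic. This includes $j=-1$.
\end{lem}

\begin{proof}
By lemma \ref{lem:plenty} and compactness, each class restricts to zero on all sufficiently small simplices. So each chain is killed by an iterate of barycentric subdivision. Subdivision, and its usual chain homotopy to the identity, are sums of affine maps, and therefore act on this complex.
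\end{proof}

\section{Constructing the functor}\label{sec:construction}

\subsection{The invariant of a brick}

Fix a large integer $s$. To a rail, or a side $y=\pm1$, which meets the dividing set $n$ times, assign a disc with $n+4s$ marked points. Read tangles rightwards and upwards in the left leaf, and leftwards and downwards in the right leaf. With $4s$ straight strands added alongside, each tangle is a gluing between these discs. A central panel gives a gluing from two such discs to the surface obtained from $\Sigma$ by attaching such discs along $y=\pm1$.

Choose a cofibrant graded bimodule for each of these gluings. Assign to a word, or a path of panels, the tensor product of the corresponding bimodules. The sides $y=\pm1$ count as posts with empty words. We work in weight $s$ at $y=\pm1$, and in the resulting weights along each row. For a given wall and large $s$, these weights satisfy the hypothesis of proposition \ref{prop:reservoir}.

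A \emph{rectangle} of a wall is a region bounded by two rows and two chains of vertical panels. The minimal rectangles are the \emph{bricks}. The \emph{source} of a rectangle is its bottom and right side, and the \emph{target} is its left side and top. Call a rectangle \emph{good} in either of the following cases:
\begin{itemize}
\item it lies in one leaf and is tight;
\item it contains $y=0$, its sides are inner, and the pieces into which the gates cut it are tight.
\end{itemize}
Every brick is good, because $\xi$ is $N$-fine.

\begin{prop}\label{prop:bricks}
For large $s$, the $\Hom$ from the source to the target of a good rectangle is $\Z_2$. Its generator is obtained by pasting the generators of the bricks it contains.
\end{prop}

\begin{proof}
Near the rails all panels are transverse to $\nu$. So the source and target can be rounded to convex surfaces, whose dividing sets are the concatenations of those of their panels. Near their boundaries the structure is rotative, and there we may isotope them through convex surfaces until they are parallel. The same holds near the gates in the second case. The rectangle thus becomes a contact structure on the thickening of a marked surface $F$. In the first case $F$ is a disc. In the second, $F$ consists of discs joined by negative handles at the gates, and the structure is invariant over the handles. It is tight over each disc.

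By lemma \ref{lem:discs}, the $\Hom$ between the two dividing sets in $\W(F)$ is $\Z_2$. In particular source and target shift weights equally, so the weights along different rows are consistent. The first assertion now follows from (F1) and proposition \ref{prop:reservoir}, applied once in the first case and twice in the second.

Sweep across the rectangle one brick at a time, from the bottom up and from right to left. Decompose each brick into bypasses, avoiding the gates in the second case. By lemma \ref{lem:discs} the generator of each brick is a composite of bypass maps. So the pasted morphism is a composite of bypass maps, for a bypass decomposition of the whole rectangle. By lemma \ref{lem:discs} again, it is the generator.
\end{proof}

\subsection{The construction}

The generator of a brick $P$ is homogeneous, of some degree $g_P$. Let $E_s(P)$ be the subcomplex of the complex of bimodule maps consisting of the cycles of degree $g_P$ and all elements of degrees $\lambda^jg_P$ with $j>0$. Grade it by $j$. Its homology is $\Z_2$, in degree $0$. For a wall $w$ put
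\[
E_s(w)=\bigotimes_{P}E_s(P).
\]
A morphism of walls merges bricks. Pasting bimodule maps, by tensor product and composition, is homogeneous and strictly associative, and obeys the interchange law. By proposition \ref{prop:bricks} it gives a quasi-isomorphism $E_s(w)\to E_s(w')$ for large $s$, functorially.

How large $s$ must be depends on the wall. So fix a nonprincipal ultrafilter on the positive integers, and let $E(w)$ be the degreewise ultraproduct of the $E_s(w)$. Then $E$ is a functor to non-negatively graded complexes, with a natural quasi-isomorphism $E(w)\to\Z_2$. It depends only on the dividing sets and words, so is defined for walls over simplices.

Let $\EE^N(\Gamma,\Gamma')$ be the total complex of the bisimplicial complex
\[
(p,q)\longmapsto\bigoplus_{\sigma}\ \bigoplus_{w_0\to\cdots\to w_q}E(w_0),
\]
where $\sigma$ runs over $p$-simplices of $\CC^N(\Gamma,\Gamma')$ and the $w_i$ lie in $\mathrm{Wall}(\sigma)$. Stacking and shuffle products make $\EE^N$ a differential graded category. Forgetting the walls, and applying $E\to\Z_2$, gives a functor
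\[
\pi\colon\EE^N\longrightarrow C^N .
\]
Filtering by $p$ and using lemma \ref{lem:subdivide}, we see that $\pi$ is an isomorphism on homology in degrees less than $N-2$.

Pasting all the bricks of $w$ sends $E_s(w)$ to the complex of maps from the bimodule of $\rho_\Gamma$ to that of $\rho_{\Gamma'}$. This is compatible with morphisms of walls, and takes stacking to composition. Extending by zero when $p>0$ or $q>0$, we obtain a differential functor from $\EE^N$ to the ultraproduct, over $s$, of the categories of these bimodules.

Let $\HH$ be a minimal model of the full subcategory of $\W(\Sigma)$ on the $M(\Gamma)$. By proposition \ref{prop:reservoir}, for large $s$ each of these categories of bimodules has an $A_\infty$ quasi-isomorphism to $\HH$. The morphism spaces of $\HH$ are finite sets, so $\HH$ is its own ultrapower. Hence we have an $A_\infty$ functor $\EE^N\to\HH$.

After truncating both categories above degree $N-3$, $\pi$ is a quasi-isomorphism, so it has an $A_\infty$ inverse. We choose this inverse to respect the decomposition by path components. Composing, we obtain elements $\Phi^N_r(\sigma_1,\ldots,\sigma_r)$ of $\HH$, for composable $N$-fine simplices with $r+\sum\dim\sigma_i<N-3$. They satisfy the equations of an $A_\infty$ functor in that range.

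Define $\Phi_r(\sigma_1,\ldots,\sigma_r)$ to be the limit of these elements as $N\to\infty$ along the ultrafilter. It exists because they lie in a finite set. Each equation has finitely many terms, so $\Phi$ is an $A_\infty$ functor. We record two features of the construction.

\begin{itemize}
\item[(P1)] On a single contact structure, $\Phi^N_1$ is computed by pasting the generators of the bricks of any wall.
\item[(P2)] There is a multiplicative function $d$ on path components, with values in a group containing $\GG(\Sigma)$ and centralising $\lambda$, such that $\Phi_r(\sigma_1,\ldots,\sigma_r)$ is zero or homogeneous of degree
\[
\lambda^{\,r-1+\sum\dim\sigma_i}\,d(\sigma_1\cdots\sigma_r).
\]
\end{itemize}
For (P2), choose the quasi-isomorphisms to $\HH$ homogeneous. The total pasting for a wall has a degree which is multiplicative under stacking, and unchanged along families and under morphisms of walls. Since $\pi$ is bijective on $H_0$, this degree depends only on the path component. Its limit $d$ lies in an ultrapower of $\GG(\Sigma)$.

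\subsection{First properties}\label{sec:properties}

\begin{lem}\label{lem:local}
Suppose $\xi$ is invariant outside $y<-\frac12$, and tight over the left leaf. Then $\Phi(\xi)$ is the image of the generator for that disc under the gluing into $\Sigma$. In particular $\Phi$ preserves units.
\end{lem}

\begin{proof}
Choose a wall whose rows are flat over the inner zone, and whose inner posts are flat with empty words. Two of these posts split it into three good rectangles, two of which give identities. Apply (P1) and proposition \ref{prop:bricks}.
\end{proof}

Write $X_n$ for the operations of $\HH$.

\begin{lem}\label{lem:loop}
Let $\xi_1,\xi_2,\xi_3$ and $\xi_2'$ be as in section \ref{sec:flex}, with $\Phi(\xi_2')=0$. Suppose the morphism spaces of $\HH$ corresponding to $\xi_1\xi_2$ and $\xi_2\xi_3$ vanish in all degrees $\lambda^jd(\xi_1\xi_2)$ and $\lambda^jd(\xi_2\xi_3)$ respectively. Then $\Phi$ takes the loop of the triple to $X_3(\Phi\xi_1,\Phi\xi_2,\Phi\xi_3)$.
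\end{lem}

\begin{proof}
Put $b=\xi_2+\xi_2'$, so $\partial p=\xi_1b$ and $\partial q=b\xi_3$. By (P2), each of $\Phi_1(p)$, $\Phi_1(q)$, $\Phi_2(\xi_1,b)$ and $\Phi_2(b,\xi_3)$ is zero. The functor equations with two inputs give $\Phi_1(p\xi_3)=\Phi_2(\xi_1b,\xi_3)$ and $\Phi_1(\xi_1q)=\Phi_2(\xi_1,b\xi_3)$. By the equation with three inputs, these sum to $X_3(\Phi\xi_1,\Phi b,\Phi\xi_3)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:functor}]
Now let $\Sigma$ be arbitrary. Form $\ZZ'$ from $\ZZ$ by inserting into each interior step a new place, called a \emph{buffer}, whose twin lies on a new interval by itself. With the new pairs off, the surface $\Sigma'$ of $\ZZ'$ is an extension of $\Sigma$. Adjoin a hexagon carrying the first member of its triple $T_1,T_2,T_3$. Extend further to a model surface, with the hexagon in $y<-\frac12$. Construct $\Phi$ there. By (F5) it restricts to functors for $\Sigma'$ and $\Sigma$.

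(i) By an isotopy of the model surface, which conjugates the triangle by isomorphisms, we may place the disc of a bypass triple in $y<-\frac12$. Over the left leaf, a triple of tight dividing sets is joined by tight bypasses, and the three generators form an exact triangle. Apply lemma \ref{lem:local}.

(ii) Let $\Gamma$ be tight, and consider the triple $\Gamma\sqcup T_j$. By (F2) and (F5) there are no morphisms from $M(\Gamma\sqcup T_j)$ to $M(\Gamma\sqcup T_{j+2})$. So $\Phi(\zeta)=0$ at each of these objects. By \cite{E1} every overtwisted structure is a multiple of $\zeta$, and so has invariant $0$.

Lemma \ref{lem:loop} now gives $\Phi(u_0)=X_3(\Phi\theta_1,\Phi\theta_2,\Phi\theta_3)$. This is the Massey product of an exact triangle, with no indeterminacy, so it is the identity. As $\Phi(o)=0$, $\Phi(u)$ is the identity too.

(iii) We first show that a tight diagram of $\A(\ZZ)$ is a product of single-step diagrams of $\A(\ZZ')$. Recall that it has no crossings and covers each step at most once. Move every moving strand one step, into a buffer. Then move the strands, one step at a time, to the last buffers on their routes. Finally let each take its last step. In the middle phase, apart from the strand being moved, an old pair is on only if it carries horizontal strands, and no strand passes such a pair. So all these moves are allowed, and their product is the given diagram.

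The extension of a tight structure from $\Sigma$ to $\Sigma'$ is the tight structure of the same diagram. Since (\ref{eqn:iso}) for $\ZZ'$ is multiplicative, it suffices to treat the bypass $\theta$ of a single-step diagram $\rho$.

By (P2), $f=\Phi(\theta)$ is homogeneous, so it is zero or the class of a diagram. By (i) and (F3), $\Cone(f)\cong\Cone(\rho)$. Pass to the quotient of $\A(\ZZ')$ by all diagrams which are not idempotents and do not cover exactly the step of $\rho$. If $f\neq\rho$, then $f$ becomes zero while $\rho$ does not. The two cones then have homology of different dimensions, a contradiction.
\end{proof}

\section{Contact meaning of the operations}\label{sec:meaning}

\subsection{Level 3}

Suppose $X_3(\xi_1,\xi_2,\xi_3)\neq0$ for tight $\xi_i$. By the description of $X_3$ in \cite{M2}, one of $\xi_1\otimes\xi_2$ and $\xi_2\otimes\xi_3$ is twisted and the other singular. So both products are overtwisted, and $H(\A(\ZZ))$ vanishes in their H-data. By lemma \ref{lem:loop}, $X_3(\xi_1,\xi_2,\xi_3)$ is the invariant of the loop of the triple.

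In other words, the stack is overtwisted for two different reasons. Each reason gives an isotopy from $\xi_1\xi_2\xi_3$ to $\xi_1\xi_2'\xi_3$, and $X_3$ measures the difference between the two isotopies.

\subsection{All levels}

\begin{proof}[Proof of theorem \ref{thm:operations}]
On basic dividing sets we may take $\HH$ to be $(H(\A(\ZZ)),X)$, since the construction of \cite{M2} is homogeneous. As $o^2=o$ we have $d(o)=1$. So $d$ depends only on the homotopy class of the plane field. As $\Phi(u_0)$ is the identity, $d(\zeta)=\lambda^{-1}$.

We claim that $d$ is injective on homotopy classes in $\CC_Q$ with given ends. By theorem \ref{thm:functor}(iii), $d$ determines the total H-grading of a stack. This counts the used faces over each edge of $Q$, and so gives the Euler class on the disc over that edge. These discs generate the second homology of the handlebody relative to its boundary. Hence two classes with the same $d$ differ by a power of $\zeta$, and this power is zero because $\lambda$ has infinite order.

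Take a minimal model of the chains on $\CC_Q$, graded by homological degree $j$ and by homotopy class $c$. Composing with $\Phi$ gives an $A_\infty$ morphism $F$ from it to $H(\A(\ZZ))$.

Let $V_{j,c}$ be the part of $H(\A(\ZZ))$ with the same ends as $c$ and degree $\lambda^jd(c)$. If it is nonzero, it is spanned by a tight structure $\tau$, and $c=\tau\zeta^j$ by the claim. Define $\kappa\colon V_{j,c}\to H_j(\CC_Q)$ by $\kappa(\tau)=\tau u^j$. This class lies over $c$, and $F_1\kappa=1$.

By (P2), $F_r$ takes inputs of total degree $j$ and total class $c$ into $V_{j+r-1,c}$. Put $G_1=1$, and $G_r=\kappa F_r$ for $r\geq2$. Then $G_r$ has degree $r-1$ and respects homotopy classes. There is a unique $A_\infty$ structure $m$ on $H_*(\CC_Q)$ such that $G$ is an isomorphism from our minimal model to $m$. Since $F_r=F_1G_r$ for all $r$, the morphism $F\circ G^{-1}$ is strict and equal to $F_1$. This is the required identity.

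If $X_n(\xi_1,\ldots,\xi_n)=\tau$, the claim shows that the stack is homotopic to $\tau\zeta^{n-2}$. By (\ref{eqn:iso}), $\tau$ is the only tight structure with its Euler class. So for $n\geq3$ every structure in the homotopy class of the stack is overtwisted, and they are all isotopic.
\end{proof}

\section{Floer homology from spaces of contact structures}\label{sec:stable}

\subsection{Inverting the loop}

Forget the grading on $C(\Sigma)$. Let $\LL(\Sigma)$ be the differential quotient of its category of twisted complexes by the cones of $u$ on all dividing sets. If $\Sigma$ is disconnected, use the product of the classes $u$ of its components. Since $u$ is central in homology, the localisation of a representable module is its telescope along $u$. So in $\LL(\Sigma)$
\[
\Hom(\Gamma,\Gamma')=H_*(\CC(\Gamma,\Gamma'))[u^{-1}].
\]
Here $o=0$, so overtwisted structures vanish. By lemma \ref{lem:null}, \emph{$\Hom(\Gamma,\Gamma')=0$ for compressible pairs}. In particular, dividing sets which are not tight are zero objects. Gluings induce exact functors between these categories. By theorem \ref{thm:functor}(ii), $\Phi$ induces an exact functor $\LL(\Sigma)\to\W(\Sigma)$.

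Let $S$ be a disjoint union of discs, and let $\Lambda_S$ be the tensor product of one copy of $H_*(\DD)[u^{-1}]$ for each disc. By lemma \ref{lem:ball}, $\Hom(T,T')$ is a free $\Lambda_S$-module on the tight structure if there is one, and is zero otherwise.

\begin{lem}\label{lem:exact}
For every bypass triple, $\Gamma_3\cong\Cone(\theta_1)$ in $\LL(\Sigma)$.
\end{lem}

\begin{proof}
By applying a gluing, it suffices to treat the hexagon. There $\Hom(T_j,T_j)$ and $\Hom(T_j,T_{j+1})$ are free of rank one, and $\Hom(T_j,T_{j+2})=0$. So $\theta_2$ extends to a map $f\colon\Cone(\theta_1)\to T_3$. We test $f$ against the three generators.

Under $\Hom(T_1,-)$ both objects give $0$. Under $\Hom(T_2,-)$, $f$ takes a generator to $\theta_2$. Under $\Hom(T_3,-)$, it takes a generator to the Massey product $\langle\theta_3,\theta_1,\theta_2\rangle=u$, a unit. So $f$ is an isomorphism.
\end{proof}

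If a dividing set meets an edge of a quadrangulation at least three times, a bypass along the edge places it in a triple with two dividing sets which meet the edges fewer times. So basic dividing sets generate both $\W(\Sigma)$ and $\LL(\Sigma)$.

\subsection{Lifting the Floer category of a disc}

\begin{prop}\label{prop:lift}
For each disjoint union of discs $S$ there is an $A_\infty$ functor $\Psi\colon\W(S)\to\LL(S)$ with the following properties.
\begin{enumerate}
\item $\Psi M(T)\cong T$ for every dividing set $T$.
\item $\Hom(T,\Psi y)$ is a free $\Lambda_S$-module of finite rank, for every dividing set $T$ and object $y$.
\item If $\iota$ is an extension from $S$ to a disjoint union of discs $S'$, then $\iota\Psi\cong\Psi\iota$.
\end{enumerate}
\end{prop}

\begin{proof}
On each disc take the arc diagram in which one interval contains one place of every pair, and every other place is alone on its interval. Let $B$ be the homology of the strand algebra. No pair can be critical in the sense of \cite{M2}, so by \cite[thm.~1.2]{M2} all higher operations vanish. Thus $\W(S)$ is the category of twisted complexes over $B$. By lemma \ref{lem:HH}, $HH^j(B)=0$ for $j>0$.

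By (\ref{eqn:iso}), the endomorphism algebra of the basic dividing sets in $\LL(S)$ has homology $\Lambda_S\otimes B$. The obstructions to extending $B\to\Lambda_S\otimes B$ to an $A_\infty$ morphism lie in $\Lambda_S\otimes HH^j(B)$ for $j\geq3$. They vanish, and this defines $\Psi$.

Likewise, the resulting $A_\infty$ bimodule over $B$ is quasi-isomorphic to its homology, which is a direct sum of copies of $B$. So $\Hom(\Psi x,\Psi y)$ is a direct sum of copies of $\Hom(x,y)$, and $\Psi$ preserves the vanishing of $\Hom$.

Consider a triple of tight dividing sets such that (i) holds for $T_1$ and $T_2$. Then $\Psi$ takes the generator to $r\theta_1$, for some $r\in\Lambda_S$. As $\Hom(M(T_1),M(T_3))=0$, we have $\Hom(T_1,\Cone(r\theta_1))=0$, so $r$ is a unit. By lemma \ref{lem:exact}, (i) holds for $T_3$. Triples with a member which is not tight are immediate. Induction on the number of intersections with the edges now proves (i).

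By lemma \ref{lem:discs}, it follows that $\Psi$ takes the generator of any nonzero $\Hom(M(T),M(T'))$ to a unit multiple of the tight structure. Hence the natural map
\[
\Lambda_S\otimes\Hom(M(T),y)\longrightarrow\Hom(T,\Psi y)
\]
is an isomorphism when $y$ is a dividing set, and so for all $y$. This proves (ii).

For (iii), both functors take the basic objects of $S$ to the same dividing sets. Both take each diagram of $B$ to a unit multiple of the tight structure. The ratios of these units are multiplicative on nonzero products.

The algebra $B$ is generated by single steps. The idempotents of given weights form a distributive lattice, whose covering relations are the single steps, and whose diamonds are nonzero commuting squares in $B$. Any two maximal chains in an interval of the lattice differ by diamonds. So we may rescale each object by the product of the ratios along such a chain from the least element. The two functors then agree on homology. The obstructions to an isomorphism between them lie in $\Lambda_{S'}\otimes HH^j(B)$ for $j\geq2$, and vanish.
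\end{proof}

\subsection{Cutting the surface into a disc}

We use the following standard fact twice. Suppose triangulated subcategories $\mathcal P$ and $\mathcal Q$ generate, and $\Hom(\mathcal P,\mathcal Q)=0$. Then every object $x$ lies in an exact triangle $a\to x\to b$ with $a\in\mathcal P$ and $b\in\mathcal Q$.

\begin{proof}[Proof of theorem \ref{thm:stable}]
Let $c_1,\ldots,c_k$ be the negative arcs for $\Gamma_0$, and $D$ the disc obtained by cutting along them. Then $\Gamma_0=\iota T_0$, where $T_0$ is a tight dividing set on $D$ and $\iota$ attaches negative handles. By (F2) and (F5), $\End(M(\Gamma_0))=\Z_2$. So $\Phi$ gives the homomorphism $\Lambda\to\Z_2$.

Let $\mathcal N\subset\LL(\Sigma)$ be the triangulated subcategory generated by those $\Gamma'$ for which $(\Gamma_0,\Gamma')$ is compressible. By lemma \ref{lem:null} and (F2),
\[
\Hom(\Gamma_0,\mathcal N)=0\qquad\text{and}\qquad\Hom(M(\Gamma_0),\Phi\mathcal N)=0 .
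\]
It suffices to find a morphism $\Gamma_0^{\oplus p}\to\Gamma$ with cone in $\mathcal N$. Its components are then a basis of $\Hom(\Gamma_0,\Gamma)$ over $\Lambda$, and their images under $\Phi$ are a basis of $SFH(\Gamma_0,\Gamma)$. We proceed in three steps.

\emph{Step 1: replace $\Gamma$ by an object on $D$.} Let $c_j'$ be obtained from $c_j$ by moving each endpoint to the next boundary arc, in the direction of the edge rounding. If $\Gamma'$ misses $c_j'$, then $c_j$ on the bottom and $c_j'$ on the top form a compressing curve, so $\Gamma'\in\mathcal N$.

The arcs $c_j,c_j'$ are the diagonals of a square $\Theta_j$ with two sides in $\partial\Sigma$. These squares are disjoint, because the $c_j$ end on distinct boundary arcs. Let $\Theta$ be their union, marked by its boundary intersections with $\Gamma$. Then $\Gamma=GT$, for a dividing set $T$ on $\Theta$ and a gluing $G$. Let $\Theta'$ be $\Theta$ cut along the $c_j$, and $\iota'$ the extension from $\Theta'$ to $\Theta$. We have $G\iota'=\iota G'$ for a gluing $G'$ from $\Theta'$ to $D$.

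Quadrangulate each $\Theta_j$ so that $c_j,c_j'$ are the diagonals of one square. Then every basic dividing set on $\Theta$ misses all the $c_j$, or misses some $c_j'$. By (F2) there are no morphisms from the first kind to the second. By (F5), $\W(\Theta)$ therefore contains an exact triangle
\[
\iota'a\longrightarrow M(T)\longrightarrow b ,
\]
where $a\in\W(\Theta')$, and $b$ is generated by dividing sets of the second kind. Apply $G\Psi$, and put $z=G'\Psi a\in\LL(D)$. By proposition \ref{prop:lift}(i) and (iii), we obtain a morphism $\iota z\to\Gamma$ with cone in $\mathcal N$.

\emph{Step 2: $\Hom(T_0,z)$ is free.} In $D$, join the discs of $\Theta'$ in a tree pattern, by arcs between their negative boundary arcs. Let $\Pi$ be a thin disc neighbourhood of the result. (If $k=0$, take $\Pi=D$.) Then $G'=G''\iota''$, where $\iota''$ is an extension from $\Theta'$ to $\Pi$, and $G''$ is a gluing from $\Pi$ to $D$.

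On the rounded boundary of $D\times[0,1]$, with $T_0$ on the bottom, the complement of $\Pi\times\{1\}$ is a disc with a fixed dividing set. Regard it as the bottom of $\Pi\times[0,1]$, carrying a dividing set $T_1$. If $T_1$ is not tight then $\Hom(T_0,z)=0$. Otherwise the invariant structure of $T_1$ becomes a morphism $\tau\colon T_0\to G''T_1$. The map $x\mapsto\tau\cdot G''x$ only adds an invariant collar to the rounded ball. So it is an isomorphism
\[
\Hom(T_1,y)\longrightarrow\Hom(T_0,G''y)
\]
for dividing sets $y$, and hence for all objects $y$ of $\LL(\Pi)$. Therefore $\Hom(T_0,z)\cong\Hom(T_1,\Psi\iota''a)$, which is free of finite rank by proposition \ref{prop:lift}.

\emph{Step 3: choose a basis.} A basis gives a morphism $T_0^{\oplus p}\to z$ whose cone $z'$ has $\Hom(T_0,z')=0$.

Any dividing set on $D$ which is stackable on $T_0$ is reached from $T_0$ by bypasses through stackable dividing sets. As in lemma \ref{lem:discs}, the third members of these triples are not stackable on $T_0$. So $\LL(D)$ is generated by $T_0$ and the dividing sets $T'$ which are not stackable on it, and $\Hom(T_0,T')=0$. Hence $z'$ is generated by these $T'$.

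Each pair $(\iota T_0,\iota T')$ is compressible, since the feet of the handles lie on the sutures and can be avoided by a compressing curve for $(T_0,T')$. So $\iota z'\in\mathcal N$. The composite $\Gamma_0^{\oplus p}\to\iota z\to\Gamma$ therefore has cone in $\mathcal N$, as required.
\end{proof}

\end{document}
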